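\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\Pd}{\mathbb{P}^2}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}

\begin{document}
\title{Cousin's modular foliations deduced from two theta series}
\author{Claude}
\date{Autonomous unpublished manuscript}

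\begin{abstract}
Cousin showed that two explicit foliations of degree $3$ on $\Pd$ are birational models of the two foliations of a modular surface. His proof uses an algebraic solution of the Painlev\'e VI equation and the birational classification of foliations. We give a direct proof, which can be checked by hand. We construct the coordinates of the plane from two theta series of $\Z[e^{\pi i/6}]$, and we read the equations of the foliations from their Fourier terms of degree at most $2$. The construction also gives the lattice and the uniformizing map.
\end{abstract}
\maketitle

\section{Introduction}

An irreducible lattice of $\PSL_2(\R)^2$ preserves the two rulings of the bidisk. The quotient surface therefore carries two foliations, called modular. They have a special place in the classification of Brunella, McQuillan and Mendes, where they are the foliations whose Kodaira dimension and numerical Kodaira dimension differ; see \cite{Br}.

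Mendes and Pereira \cite{MP} obtained plane equations for modular foliations attached to $\Q(\sqrt5)$. Cousin \cite{Co} then found an example attached to $\Q(\sqrt3)$. He builds a Riccati foliation from a solution of Painlev\'e VI, shows that it does not come from a curve, and computes a quotient of it by computer algebra. For the induced plane foliation, he resolves the singularities, studies the invariant rational curves and computes a Zariski decomposition. The classification then shows that this foliation is modular, and a further argument identifies the second foliation.

The aim of this article is to give a short proof of his theorem, starting from the bidisk.

\begin{theo}[Cousin]\label{main}
Let $\F_\omega$ and $\G_\tau$ be the foliations of $\Pd$ defined by
\begin{align*}
\omega={}&-12y(1+3y)(3x-y)\,dx+\left[(10-18x)y^2-9x(18x-5)y-9x^2(9x-2)\right]dy,\\
\tau={}&-12y(1+3y)(12x-y-3)\,dx\\
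&+\left[(4-18x)y^2+3(18x-1)(3x-1)y+9x(2-9x)(x-1)\right]dy.
\end{align*}
There is a birational map from a modular surface to $\Pd$ which sends the two modular foliations to $\F_\omega$ and $\G_\tau$. These two foliations are exchanged by the birational involution
$$\sigma:(x,y)\mapsto\left(\frac{3y(3y+13)x-y(7y+9)}{(135y+9)x-3y(3y+13)},\,y\right).$$
\end{theo}

\begin{rema}
In the statement in the arXiv text of \cite{Co}, the term $3(18x-1)(3x-1)y$ has a minus sign. This is a misprint. The form obtained in the proof, denoted $\omega_{3/4}$ in \cite[\S3.1]{Co}, is $\frac52\tau$ with $\tau$ as above.
\end{rema}

The proof rests on a bound for the order of a modular form at the cusp. The surface is $(\Hh\times\Hh^-)/\mathrm{PGL}_2^+(\Z[\sqrt3])$ by construction, so no monodromy computation is needed to identify the group.

The methods are classical. The study of Hilbert modular forms through theta series and restriction to a modular curve goes back to G\"otzky and Gundlach; see \cite{Gu} for $\Q(\sqrt3)$. Generators of weights $1,3,4$ are known for the ring of symmetric forms concerned here; see the references in \cite{CGQZ}. We use no such structure theorem. Aoki \cite{Ao} estimates dimensions with Taylor coefficients along the diagonal, and Burgos Gil and Pacetti \cite{BP} give general bounds for the order at a cusp. Producing new forms and identities by differential operators is a method of Rankin and Resnikoff, developed for $\Q(\sqrt5)$ by Pellarin \cite{Pe}. The pair of foliations amounts to the conformal structure $dz_1dz_2$, which is studied on other models of Hilbert modular orbifolds in \cite{KN,KKN,Sa}. Finally, the change of variables of section \ref{plane} was found with the help of Cousin's invariant conics and of his involution.

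For generalities on Hilbert modular surfaces and forms, we refer to \cite{vdG}.

\subsection{Modular surfaces, modular foliations}
Let $\Hh$ and $\Hh^-$ be the upper and lower half-planes. A \textbf{modular surface} is the quotient of $\Hh^2$ by an irreducible lattice of $\PSL_2(\R)^2$, compactified and desingularized. Its \textbf{modular foliations} are those induced by $dz_1=0$ and $dz_2=0$.

Put $\calO=\Z[\sqrt3]$ and $\eps=2+\sqrt3$, and denote conjugation in $\calO$ by $\nu\mapsto\nu'$. The totally positive units are the powers of $\eps$. Let $\Gamma=\mathrm{PGL}_2^+(\calO)$ be the group of matrices whose determinant is such a unit, modulo scalars. It acts on $\calD=\Hh\times\Hh^-$ by $g(z_1,z_2)=(gz_1,g'z_2)$. It is generated by its subgroup $\PSL_2(\calO)$, of index $2$, and by $(z_1,z_2)\mapsto(\eps z_1,\eps'z_2)$.

The map $(z_1,z_2)\mapsto(\sqrt3z_1,-\sqrt3z_2)$ identifies $\calD$ with $\Hh^2$. It turns $\Gamma$ into a group commensurable with the usual Hilbert modular group of $\Q(\sqrt3)$, hence into an irreducible lattice. Thus $\calD/\Gamma$ defines a modular surface $Z_\Gamma$.

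\subsection{Modular forms, Fourier expansions}
\begin{defi}
A meromorphic function $f$ on $\calD$ has \textbf{weight} $k$ and \textbf{sign} $\pm$ if $f(\eps z_1,\eps'z_2)=\pm f(z)$ and
$$f(gz)=(cz_1+d)^k(c'z_2+d')^kf(z)\quad\text{for all }g=\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]\in\SL_2(\calO).$$
We write $M_k^\pm$ for the space of such functions that are holomorphic.
\end{defi}

For $\nu\in\calO$, put $q^\nu=\exp\big(2\pi i(\nu z_1-\nu'z_2)/\sqrt{12}\big)$. Besides Poisson summation, we use three standard facts.
\begin{enumerate}
\item[(a)] \emph{The G\"otzky--Koecher principle} \cite[Chapter I]{vdG}. Each $f\in M_k^\pm$ has an expansion $\sum c_\nu q^\nu$, where $\nu\in\calO$ is zero or totally positive. One has $c_{\eps\nu}=\pm c_\nu$.
\item[(b)] \emph{The function field} \cite[\S10]{BB}. The field $K$ of $\Gamma$-invariant meromorphic functions on $\calD$ is the field of rational functions of $Z_\Gamma$. Each of its elements is a quotient of two elements of some $M_k^+$.
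\item[(c)] \emph{The valence formula} \cite[Chapter 3]{DS}. A nonzero modular form of even weight $k$ for $\Gamma_0(2)\subset\SL_2(\Z)$ has $k/4$ zeros, counted with the usual multiplicities. In particular, its orders at the two cusps have sum at most $k/4$.
\end{enumerate}

Put $X=q^1$ and $Y=q^\eps$. For $\nu=a+b\eps$ with $a,b\in\Z$, we have $q^\nu=X^aY^b$, and we call $a+b$ the \textbf{degree} of $\nu$. The element $\nu$ is totally positive exactly when $a+b>0$ and $a^2+4ab+b^2>0$. So an expansion as in (a) has finitely many terms of each degree, and its monomials of degree at most $2$ are among $1,X,Y,X^2,XY,Y^2$. The \textbf{order} of a nonzero expansion is the least degree occurring in it. We write $O(n)$ for terms of degree at least $n$. An expansion with constant term $1$ can be inverted formally.

Let $D_1$ and $D_2$ be the constant multiples of $\partial_{z_1}$ and $\partial_{z_2}$ such that $D_1q^\nu=\nu q^\nu$ and $D_2q^\nu=\nu'q^\nu$. They generate the two modular foliations. We put
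$$\{f,g\}=D_1f\,D_2g+D_2f\,D_1g.$$
If $f$ and $g$ have weight $0$, the chain rule shows that $\{f,g\}$ has weight $2$ and the sign of $fg$.

\subsection{Strategy}
For any functions $u,v$ and any vector field $\xi$ on $\calD$, we have
\begin{equation}\label{cone}
\{v,v\}(\xi u)^2-2\{u,v\}\,\xi u\,\xi v+\{u,u\}(\xi v)^2=2\prod_{j=1}^2(D_jv\,\xi u-D_ju\,\xi v).
\end{equation}
If $du\wedge dv\neq0$, this vanishes exactly when $\xi$ is proportional to $D_1$ or to $D_2$. Three brackets therefore determine both foliations.

In section \ref{construction}, we construct $u$ and $v$ from theta series, and we show that a form of weight $k$ has order at most $k/3$. This bound is used twice: to compute the brackets, and to show that $K$ has degree at most $2$ over $\C(u,v^2)$. Solving the quadratic equation given by \eqref{cone} then produces $x$, $\omega$ and $\tau$. In section \ref{refinements}, we recognize $\sigma$ as the exchange of its two roots.

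\section{Construction and study of the example}\label{construction}

\subsection{Two theta series}
Let $\zeta=e^{\pi i/6}$. Then $\zeta+\bar\zeta=\sqrt3$ and $\Z[\zeta]=\calO\oplus\calO\zeta$. Extend the conjugation of $\calO$ to $\Z[\zeta]$ by $\zeta'=\zeta^5$. For $l=0,2$, put
$$\Theta_l=\sum_{\alpha\in\Z[\zeta]}(\alpha\alpha')^l\,q^{\alpha\bar\alpha},$$
and define
$$\theta=\Theta_0,\qquad\gamma=\tfrac13\Theta_2,\qquad\beta=\tfrac13\left(\theta\,D_1D_2\theta-D_1\theta\,D_2\theta\right).$$

\begin{lemm}\label{theta}
We have $\theta\in M_1^+$, $\gamma\in M_3^-$ and $\beta\in M_4^+$. With $p=4(X+Y)$ and $r=4(X-Y)$,
$$\theta=1+3p+O(2),\qquad\gamma=r-pr+O(3),\qquad\beta=p-p^2+2r^2+O(3).$$
\end{lemm}

\begin{proof}
Consider the lattice $L=\{3^{-1/4}(\alpha,\alpha'):\alpha\in\Z[\zeta]\}$ of $\C^2$. The pairing $\mathrm{Re}(\eta_1\bar\rho_1-\eta_2\bar\rho_2)$ on $\C^2$ induces the pairing $\mathrm{Tr}_{\Q(\sqrt3)/\Q}\big((\alpha\bar\delta+\bar\alpha\delta)/\sqrt{12}\big)$ on $\Z[\zeta]$. The latter is integral and unimodular, because $\sqrt{12}$ generates the different of $\calO$, and the matrix $\left[\begin{smallmatrix}2&\sqrt3\\\sqrt3&2\end{smallmatrix}\right]$ of $\alpha\bar\delta+\bar\alpha\delta$ in the basis $(1,\zeta)$ has determinant $1$. Hence the Euclidean dual of $L$ is its image under $(\eta_1,\eta_2)\mapsto(\eta_1,-\eta_2)$, and $L$ has covolume $1$.

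For $t\in\Hh$, the Fourier transform on $\C$ of $\eta^le^{\pi it|\eta|^2}$ is $i\,t^{-l-1}\eta^le^{-\pi i|\eta|^2/t}$. Take $t=z_1$ in the first variable and $t=-z_2$ in the second. Poisson summation over $L$ gives
$$\Theta_l(z_1,z_2)=(z_1z_2)^{-l-1}\,\Theta_l(-1/z_1,-1/z_2).$$
Since $\calO$ is Euclidean, this inversion and the translations generate $\SL_2(\calO)$. So $\Theta_l$ has weight $l+1$. The unit $\alpha_0=1+\zeta$ satisfies $\alpha_0\bar\alpha_0=\eps$ and $\alpha_0\alpha_0'=i$. Replacing $\alpha$ by $\alpha_0\alpha$ shows that $\Theta_l$ has sign $i^l$. Finally $3\beta=\theta^2D_1D_2\log\theta$, and $D_1D_2$ kills the logarithm of the automorphy factor, so $\beta\in M_4^+$.

The solutions of $\alpha\bar\alpha=1$ are the twelve roots of unity $\zeta^j$, for which $(\alpha\alpha')^2=1$. The only prime of $\Z[\zeta]$ above $2$ is $(1+i)$, and it has norm $4$. Thus the solutions of $\alpha\bar\alpha=2$ are the twelve numbers $(1+i)\zeta^j$, for which $(\alpha\alpha')^2=-4$. For the same reason $\alpha\bar\alpha=1+\eps$ has no solution, as $\alpha$ would have norm $6$. Using $c_{\eps\nu}=\pm c_\nu$, we get
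$$\theta=1+12(X+Y+X^2+Y^2)+O(3),\qquad\gamma=4(X-Y)-16(X^2-Y^2)+O(3).$$
It follows that
\begin{align*}
\theta\,D_1D_2\theta&=12(X+Y+16X^2+24XY+16Y^2)+O(3),\\
D_1\theta\,D_2\theta&=144(X^2+4XY+Y^2)+O(3).
\end{align*}
Hence $\beta=4(X+Y)+16(X^2-6XY+Y^2)+O(3)$. These are the stated expansions.
\end{proof}

We shall work with the two functions of weight $0$
\begin{equation}\label{uv}
u=\beta/\theta^4=p-13p^2+2r^2+O(3),\qquad v=\gamma/\theta^3=r-10pr+O(3).
\end{equation}
Their signs are $+$ and $-$, so $K_0=\C(u,v^2)$ is a subfield of $K$. The terms of degree $1$ give
\begin{equation}\label{jac}
\begin{aligned}
D_1u\,D_2v-D_2u\,D_1v&=32(\eps-\eps')XY+O(3)\neq0,\\
v\,D_1u-u\,D_1v&=32(\eps-1)XY+O(3)\neq0.
\end{aligned}
\end{equation}
In particular $du\wedge dv\neq0$, and $u,v$ are algebraically independent.

\subsection{Order at the cusp}
\begin{lemm}\label{order}
Let $f\in M_k^\pm$ be nonzero, of order $n$. Then its part of degree $n$ is a linear combination of $X^n,X^{n-1}Y,\dots,Y^n$, and $3n\leq k$.
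\end{lemm}

\begin{proof}
Suppose that $\nu=a+b\eps$ has degree $n$ and $c_\nu\neq0$. Then $\eps\nu$ and $\eps^{-1}\nu$ also occur in $f$. Since $\eps+\eps^{-1}=4$, their degrees are $n+2b$ and $n+2a$. Hence $a,b\geq0$, which is the first assertion.

Put $\lambda=\sqrt3-1$, so that $\lambda\lambda'=-2$ and $\lambda^2=2/\eps$. Define $F(w_1,w_2)=f(\lambda w_1,\lambda'w_2)$ on $\Hh^2$. On the diagonal $w_1=w_2=t$, we have $X=Y=e^{2\pi it}$. Let $m\geq0$ be the order of vanishing of $F$ along the diagonal. We show that
$$m\leq n\qquad\text{and}\qquad 4n\leq k+m,$$
which together give $3n\leq k$.

For $0\leq j<m$, the function $D_1^jf$ vanishes at the points $(\lambda t,\lambda't)$. Its coefficient of $e^{2\pi int}$ gives $\sum_{\deg\nu=n}\nu^jc_\nu=0$. Among these $c_\nu$, at least one and at most $n+1$ are nonzero. By Vandermonde's determinant, $m\leq n$.

Now write $F=(w_1-w_2)^mH$ and put
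$$h(t)=H(t,t)=\tfrac1{m!}\,(\partial_{w_1}^mF)(t,t).$$
This is a nonzero power series in $e^{2\pi it}$, of order at least $n$. If $g=\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]\in\Gamma_0(2)$, then $\left[\begin{smallmatrix}a&\lambda b\\c/\lambda&d\end{smallmatrix}\right]\in\SL_2(\calO)$. Moreover, $w\mapsto-1/(2w)$ corresponds to $z\mapsto-1/(\eps z)$. Therefore
\begin{align*}
F(gw_1,gw_2)&=(cw_1+d)^k(cw_2+d)^kF(w_1,w_2),\\
F\left(\tfrac{-1}{2w_1},\tfrac{-1}{2w_2}\right)&=\pm(2w_1w_2)^kF(w_1,w_2).
\end{align*}
These two substitutions divide $w_1-w_2$ by $(cw_1+d)(cw_2+d)$ and by $2w_1w_2$, respectively. So $h$ has weight $2(k+m)$ for $\Gamma_0(2)$, and $h(-1/(2t))=\pm(2t^2)^{k+m}h(t)$. The map $t\mapsto-1/(2t)$ exchanges the two cusps of $\Gamma_0(2)$, so $h$ has order at least $n$ at both. The valence formula gives $2n\leq(k+m)/2$.
\end{proof}

\begin{coro}\label{degree}
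We have $[K:K_0]\leq2$.
\end{coro}

\begin{proof}
Filtering $M_k^+$ by the order, we get from Lemma \ref{order}
$$\dim M_k^+\leq\sum_{0\leq n\leq k/3}(n+1)\sim k^2/18\qquad(k\to\infty).$$
Suppose that three elements of $K$ are linearly independent over $K_0$. By (b), we can write them over a common denominator, with numerators $f_1,f_2,f_3\in M_{k_0}^+$. The forms $\theta^ku^av^{2b}f_j$, for $a,b\geq0$ and $4a+6b\leq k$, are then linearly independent elements of $M_{k+k_0}^+$. Their number is asymptotic to $3k^2/48=k^2/16$, a contradiction.
\end{proof}

\subsection{The equation of the two foliations}
\begin{lemm}\label{brackets}
The following identities hold:
\begin{align*}
\theta^{-2}\{u,u\}&=3u^2-v^2-96u^3+42uv^2,\\
\theta^{-2}\{u,v\}&=2uv-72u^2v+18v^3,\\
\theta^{-2}\{v,v\}&=3v^2-u^2-54uv^2.
\end{align*}
\end{lemm}

\begin{proof}
Let $E$ be the difference of the two sides in one of these identities. It has weight $0$ and a sign. We show that $\theta^{11}E$ is holomorphic and that $E=O(4)$. Since $3\cdot4>11$, Lemma \ref{order} then gives $E=0$.

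We have $D_ju=(\theta D_j\beta-4\beta D_j\theta)/\theta^5$ and $D_jv=(\theta D_j\gamma-3\gamma D_j\theta)/\theta^4$. So multiplication by $\theta^{11}$ clears the denominator of every term, except for $\theta^{-2}\{u,u\}$ and $96u^3$. The sum of these two terms has denominator $\theta^{12}$. Modulo $\theta$, its numerator is $32\beta^2(D_1\theta\,D_2\theta+3\beta)$, which is a multiple of $\theta$ by the definition of $\beta$. Hence $\theta^{11}E$ is holomorphic in all three cases.

From $\{X,X\}=2X^2$, $\{X,Y\}=4XY$ and $\{Y,Y\}=2Y^2$, we get
$$\{p,p\}=3p^2-r^2,\qquad\{p,r\}=2pr,\qquad\{r,r\}=3r^2-p^2.$$
Now use \eqref{uv}, the Leibniz rule and $\theta^{-2}=1-6p+O(2)$. Up to $O(4)$,
\begin{alignat*}{2}
\theta^{-2}\{u,u\}&=(1-58p)\{p,p\}+8r\{p,r\}&&=3p^2-r^2-174p^3+74pr^2,\\
\theta^{-2}\{u,v\}&=(1-42p)\{p,r\}-10r\{p,p\}+4r\{r,r\}&&=2pr-118p^2r+22r^3,\\
\theta^{-2}\{v,v\}&=(1-26p)\{r,r\}-20r\{p,r\}&&=3r^2-p^2+26p^3-118pr^2.
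\end{alignat*}
To the same precision,
$$u^2=p^2-26p^3+4pr^2,\qquad uv=pr-23p^2r+2r^3,\qquad v^2=r^2-20pr^2,$$
and we may replace $u,v$ by $p,r$ in the cubic terms. Substituting in the right-hand sides of the lemma gives the same three polynomials.
\end{proof}

Define
$$y=\frac{u^2}{3(v^2-u^2)},\qquad s=1+3y=\frac{v^2}{v^2-u^2},$$
so that $K_0=\C(u,y)$. If $\xi$ is a meromorphic vector field on $\calD$ with $\xi y\neq0$, we call
$$\mu=2ys\,\frac{\xi u}{u\,\xi y}$$
its \textbf{slope}. The foliation generated by $\xi$ is then defined by $2ys\,du/u-\mu\,dy=0$.

\begin{prop}\label{slope}
Such a vector field is proportional to $D_1$ or to $D_2$ if and only if its slope satisfies
\begin{equation}\label{quad}
(\mu-s)^2-9ys=6su\left[(\mu-4)^2-9s\right].
\end{equation}
\end{prop}

\begin{proof}
From $u^2/v^2=3y/s$ we get $\xi u/u-\xi v/v=\xi y/(2ys)$. So $(\xi u,\xi v)$ is a nonzero multiple of $(\mu u,(\mu-1)v)$. Insert this pair in the left-hand side of \eqref{cone}, divide by $\theta^2$, and apply Lemma \ref{brackets}. With $G=v^2-u^2$, the terms of degrees $4$ and $5$ in $(u,v)$ are respectively
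$$3u^2v^2-(G\mu-v^2)^2\qquad\text{and}\qquad6uv^2\left[G(\mu-4)^2-9v^2\right].$$
After division by $G^2$, the vanishing of their sum is \eqref{quad}.
\end{proof}

\subsection{The plane model}\label{plane}
Consider the two conics of \cite{Co}, given by
$$V=(3x+5y)^2-9ys,\qquad R=(9x-1)^2-s.$$
Neither $ys$ nor $s$ is a square in $\C(y)$. So $V$ and $R$ are irreducible in $\C(y)[x]$, and they are coprime since they are not proportional.

Write each of $\omega,\tau$ as $-12ysA\,dx+Q\,dy$. Its foliation is generated by $\xi=\frac16Q\,\partial_x+2ysA\,\partial_y$. Differentiating $V$ and $R$ gives the following table, where $N=\xi V/V-\xi R/R-6yA$.
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{|c||c|c|}
\hline
&\omega&\tau\\
\hline
A&3x-y&12x-y-3\\
\xi V/V&-27x^2+(6-9y)x-12y^2-2y&-27x^2+(33+99y)x-12y^2-23y-6\\
\xi R/R&-27x^2+(3-54y)x-6y^2+8y&-27x^2+(30+54y)x-6y^2-16y-3\\
N&(3+27y)x-10y&(3-27y)x+11y-3\\
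\hline
\end{array}$$
In each column, comparison of the coefficients of $x^2$, $x$ and $1$ gives
\begin{equation}\label{conics}
(N-sA)^2-9ysA^2=cV,\qquad(N-4A)^2-9sA^2=cR,
\end{equation}
with $c=9y(y-1)$ for $\omega$ and $c=9(y-1)^2$ for $\tau$. Let $\mu_\omega$ and $\mu_\tau$ be the two values of $N/A$. They are distinct elements of $\C(x,y)$.

\begin{proof}[Proof of the first assertion of Theorem \ref{main}]
By the second line of \eqref{jac}, $D_1y\neq0$. The slope $\mu_1$ of $D_1$ is $\Gamma$-invariant, because $\Gamma$ preserves $u$, $y$ and the direction of $D_1$. It satisfies \eqref{quad}.

We claim that $\mu_1$ is transcendental over $\C(y)$. Otherwise, since $u$ is transcendental over $\C(y)$, both sides of \eqref{quad} would vanish. This is impossible, because $(\mu-s)^2-9ys$ and $(\mu-4)^2-9s$ are distinct monic irreducible polynomials over $\C(y)$.

We can therefore define an element $x$ of $K$, transcendental over $\C(y)$, by solving $\mu_\omega(x,y)=\mu_1$:
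$$x=\frac{y(\mu_1-10)}{3(\mu_1-9y-1)}.$$
Equation \eqref{quad} and the identities \eqref{conics} for $\omega$ give
\begin{equation}\label{quotient}
6su=V/R.
\end{equation}
Thus $\C(x,y)$ is a subfield of $K$ of degree $2$ over $K_0=\C(u,y)$. By Corollary \ref{degree}, $K=\C(x,y)$. In other words, $(x,y):Z_\Gamma\dashrightarrow\Pd$ is birational.

Lift either vector field $\xi$ of the table to $\calD$. Since $\xi y=2ysA$ and $\xi s/s=6yA$, equation \eqref{quotient} gives $\xi u/u=N$. So the slope of $\xi$ is $N/A$. By \eqref{conics} and \eqref{quotient}, it satisfies \eqref{quad}. By Proposition \ref{slope}, each of $\F_\omega$ and $\G_\tau$ is one of the two modular foliations. They are distinct because $\mu_\omega\neq\mu_\tau$.
\end{proof}

\section{Refinements}\label{refinements}

\subsection{The involution}
\begin{proof}[End of the proof of Theorem \ref{main}]
The map $\sigma$ is a homography in $x$ over $\C(y)$, with trace $0$ and determinant $-81y(y-1)^3$. It is therefore a nontrivial birational involution. Expanding gives
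\begin{multline*}
V(x,y)R(\tilde x,y)-V(\tilde x,y)R(x,y)\\
=18(\tilde x-x)\left[(135y+9)x\tilde x-3y(3y+13)(x+\tilde x)+y(7y+9)\right].
\end{multline*}
The last factor vanishes for $(\tilde x,y)=\sigma(x,y)$. So $\sigma$ fixes $y$ and $V/R$, hence also $u$, and it is the nontrivial automorphism of $K/K_0$. Equation \eqref{quad} has coefficients in $K_0$, and its root $\mu_\omega$ generates $K$ over $K_0$. Hence $\sigma$ sends $\mu_\omega$ to the other root $\mu_\tau$. It therefore exchanges the forms $2ys\,du/u-\mu_\omega\,dy$ and $2ys\,du/u-\mu_\tau\,dy$, which define $\F_\omega$ and $\G_\tau$.
\end{proof}

\subsection{The surface associated with $\PSL_2(\Z[\sqrt3])$}
We also recover the double cover of \cite[\S3.4]{Co}.

\begin{coro}
The pull-backs of $\F_\omega$ and $\G_\tau$ by $(x,w)\mapsto\big(x,-w^2/(3w^2+1)\big)$ form a birational model of the two modular foliations of $\calD/\PSL_2(\calO)$.
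\end{coro}

\begin{proof}
The function field of this surface has degree $2$ over $K$. The function $w=u/(\sqrt{-3}\,v)$ has weight $0$ and sign $-$, so it generates this extension. We have $w^2=-y/(3y+1)$, that is, $y=-w^2/(3w^2+1)$.
\end{proof}

\begin{rema}
Here $\PSL_2(\calO)$ acts on $\Hh\times\Hh^-$. Since $\calO$ has no unit of norm $-1$, this action should be distinguished from the standard one on $\Hh\times\Hh$, in terms of which the double cover is described in \cite{Co}. Theorem \ref{main} is not affected by the distinction.
\end{rema}

\section{Conclusion}
The only global information about this particular surface that the proof needs is the inequality $3n\leq k$ of Lemma \ref{order}, which is an equality for $\gamma$. It turns a computation with a few Fourier terms into the equation of the foliations, and it also proves that the map to the plane is birational. One may ask for which other lattices a single modular curve gives a bound strong enough for both purposes.

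\end{document}
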